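# A generating-function proof of the Grillakis–Machedon–Margetis estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grillakis, Machedon and Margetis proved that the mean-field evolution of a bosonic coherent state is approximated, in Fock space norm, by a squeezed coherent state. We give a short proof of their theorem. The generating function of the approximate state is the exponential of a quadratic polynomial. Substituting it into the Schrödinger equation and expanding one square gives the exact residual, and Duhamel's formula gives the estimate. The proof does not need their trace hypothesis. A separate final section verifies the remaining hypotheses for every even potential in $L^2+L^\infty$.

## 1. The theorem

Let $\mathcal F$ be the symmetric Fock space over $L^2(\mathbb R^3)$, with vacuum $\Omega$. Inner products are antilinear in the first argument. Time ranges over $I=[0,T)$, where $T\le\infty$. For a real even potential $v$, put

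$$
H_N=\int a_x^*\Delta a_x\,dx+\frac1N V,\qquad V=\frac12\iint v(x-y)\,a_x^*a_y^*a_xa_y\,dx\,dy .
$$

For a function $\phi(t,x)$ and a symmetric kernel $k(t,x,y)$, put

$$
A=\int(\bar\phi(x)a_x-\phi(x)a_x^*)\,dx,\qquad B=\frac12\iint(k\,a_xa_y-\bar k\,a_x^*a_y^*)\,dx\,dy .
$$

Since $[A,a_x]=\phi(x)$ and $[A,a_x^*]=\bar\phi(x)$, we have

$$
[A,V]=\iint v(x-y)\big(\bar\phi(y)\,a_x^*a_xa_y+\phi(y)\,a_x^*a_y^*a_x\big)\,dx\,dy .
$$

We identify kernels with operators, and products of kernels are compositions. Define

$$
u=k+\tfrac1{3!}k\bar kk+\cdots,\qquad 1+p=1+\tfrac1{2!}k\bar k+\cdots,\qquad U=v*|\phi|^2,
$$

$$
m(x,y)=v(x-y)\bar\phi(x)\bar\phi(y),\qquad K(x,y)=v(x-y)\phi(x)\bar\phi(y),\qquad h=-\Delta-U-\bar K .
$$

The Hartree equation and the pair excitation equation of [1] are

$$
i\phi_t+\Delta\phi+U\phi=0, \tag{1}
$$

$$
iu_t+hu+uh^T-(1+p)m=\big(ip_t+[h,p]+u\bar m\big)(1+p)^{-1}u. \tag{2}
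$$

Our $h$ is the kernel called $g$ in [1, §5], where (2) is derived. The statement of [1, Theorem 2.1] misprints $\bar K$ as $K$.

**Meaning of the terms.** The statement in [1] leaves domains and function spaces implicit. We read it as follows. A *test vector* has finitely many nonzero components, all in $C_c^\infty$.

* **(R1) The operators are defined.** $V$ and $[A,V]$ map test vectors into $\mathcal F$. That is, $v\in L^2_{\rm loc}$ and $v(x-y)\xi(x)\phi(t,y)\in L^2$ for $\xi\in C_c^\infty$. On other vectors they act sector by sector through their integral formulas. Each $H_N$ is essentially self-adjoint on test vectors, so its formula determines $e^{itH_N}$.
* **(R2) The equations are $L^2$ equations.** $\phi$ and $k$ are continuous in $t$ with values in $L^2$, and derivatives are distributional. The kernels from which (2) is built,
$$m,\quad Uu,\quad Up,\quad (i\partial_t-\Delta_x-\Delta_y)u,\quad (i\partial_t-\Delta_x+\Delta_y)p,$$
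lie in $L^1_{\rm loc}(I;L^2(\mathbb R^6))$.

The solutions constructed in [1, Theorem 6.1] and in [2] are of this kind. We assume no sign or smallness of $v$, and no smallness or Sobolev regularity of $k$.

Write

$$
z=(1+p)^{-1}u,\qquad w=\bar z,\qquad \mu=\frac12\iint m(x,y)\,w(x,y)\,dx\,dy .
$$

**Theorem.** *Let $\phi$ and $k$ solve (1) and (2). Suppose that*

$$
f(t)=\|e^B[A,V]e^{-B}\Omega\|,\qquad g(t)=\|e^BVe^{-B}\Omega\|
$$

*are locally integrable. Define the real functions $\chi_0=\frac12\int U|\phi|^2\,dx$ and $\chi_1=-\operatorname{Re}\mu$, and let*

$$
\Theta(t)=e^{-i\int_0^t(N\chi_0+\chi_1)\,ds}\,e^{-\sqrt NA(t)}e^{-B(t)}\Omega .
$$

*Then for all $N$ and all $t\in I$,*

$$
\|\Theta(t)-e^{itH_N}\Theta(0)\|\le\int_0^t\Big(\frac{f^2}{N}+\frac{g^2}{N^2}\Big)^{1/2}ds\le\frac{\int_0^tf\,ds}{\sqrt N}+\frac{\int_0^tg\,ds}{N}. \tag{3}
$$

When $k(0)=0$, we have $\Theta(0)=e^{-\sqrt NA(0)}\Omega$, and this is [1, Theorem 2.1] with the same constants. The third hypothesis of that theorem, local integrability of the trace $\int d(t,x,x)\,dx$, is not used. The functions $\chi_0$ and $\mu$ are locally integrable by (R2) and Cauchy–Schwarz.

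## 2. Earlier proofs and what is new

I know of two earlier routes to this estimate.

The first is that of [1, 2], streamlined by Grillakis and Machedon [3]. It computes the full generator of $e^{B}e^{\sqrt NA}e^{itH_N}$. This uses commutator series for the conjugations and for the time derivatives of both unitaries. The series involving $B$ are summed through a Lie algebra isomorphism between symplectic matrices and quadratic operators. The Laplacian, which gives an infinite trace, is treated separately. Grillakis and Machedon also observed that (2) is equivalent to a Riccati equation for $z$ [4].

The second is the method of Hepp [5] and Ginibre–Velo [6]; see also [7] and [8, Proposition 5.2]. It compares the evolution with the dynamics of a time-dependent quadratic Hamiltonian. To obtain the theorem above, one must construct that dynamics and identify its action on $\Omega$ with $e^{-B(t)}\Omega$, up to a phase. The shortest treatment of the pair equations along these lines that I know is by Nam and Napiórkowski [10]. It rests on the well-posedness theorem of Lewin, Nam and Schlein [9], on uniqueness for a system of density-matrix equations, and on the theory of quasi-free states.

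**What is new is the proof.** It uses neither the conjugated generator nor the quadratic dynamics. It has two main points.

1. The dynamical computation is one scalar identity, (11), obtained by expanding a square. Only scalar functions and one- and two-particle kernels are differentiated in time. In particular, we never need $\Theta(t)$ to be differentiable or to lie in the domain of $H_N$.
2. The normalization of the Gaussian is never differentiated. It comes out right because it does not depend on $N$ and $e^{itH_N}$ is unitary. This removes the trace computations.

The ingredients are classical. Generating functions are the Bargmann–Segal representation, and Lemma 2 is the usual squeezed-vacuum formula; see Berezin [11]. Exponentials of pair creation operators were used by Wu [12]. Gaussian asymptotic solutions governed by a Riccati equation appear in the work of Maslov and Shvedov [13]. Lemma 1 is a case of the principle that weak solutions satisfy Duhamel's formula [14]. We prove both lemmas, and the Riccati reduction of [4].

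Besides the spectral theorem, we use three textbook facts.

* **Takagi decomposition.** A symmetric $L^2$ kernel equals $\sum_j\lambda_je_j\otimes e_j$, with $e_j$ orthonormal, $\lambda_j>0$ and $\sum\lambda_j^2<\infty$.
* **Definition of $e^B$.** The operator $B$ has norm $O(n+1)$ on the $n$-particle sector. So $iB$ is essentially self-adjoint on finite-particle vectors by Nelson's theorem [15, Theorem X.39], and hence also on test vectors.
* **The Weyl formula**, stated as (4) below.

## 3. Generating functions

Write $\xi\cdot\eta=\int\xi\eta$, with no complex conjugation. For $\xi\in L^2$ and $\Psi\in\mathcal F$, set

$$
E(\xi)=\Big(\frac{\xi^{\otimes n}}{\sqrt{n!}}\Big)_{n\ge0},\qquad \widehat\Psi(\xi)=\langle E(\bar\xi),\Psi\rangle=\sum_n\frac1{\sqrt{n!}}\int\Psi_n\,\xi^{\otimes n}.
$$

The entire function $\widehat\Psi$ determines $\Psi$. With $\alpha=\sqrt N\phi$, the Weyl operator $W=e^{-\sqrt NA}$ acts by

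$$
\widehat{W\Psi}(\xi)=e^{\alpha\cdot\xi-\|\alpha\|^2/2}\,\widehat\Psi(\xi-\bar\alpha). \tag{4}
$$

For a normally ordered operator $L$, let $\widehat L$ be obtained by replacing $a_x^*$ with $\xi(x)$ and $a_x$ with $D_x=\delta/\delta\xi(x)$. In $\widehat H_N$ the Laplacian is placed on $\xi$.

For every $\Psi\in\mathcal F$, the series for $D_x\widehat\Psi$ and $D_xD_y\widehat\Psi$ converge in $L^2(dx)$ and $L^2(dx\,dy)$. So whenever the coefficients of $\widehat L$ at $\xi$ are square integrable, Fubini's theorem applies in each sector. This gives two rules.

* **(a)** For $L=H_N$ or $iB$, for $\xi\in C_c^\infty$, and for any $\Psi\in\mathcal F$, we have $\widehat L\widehat\Psi(\xi)=\langle LE(\bar\xi),\Psi\rangle$.
* **(b)** For $L=V$ or $[A,V]$, for $\xi\in C_c^\infty+\mathbb C\bar\phi$, and for $L\Psi\in\mathcal F$, we have $\widehat L\widehat\Psi(\xi)=\widehat{L\Psi}(\xi)$.

In (b) the coefficients are square integrable for almost every $t$, by (R1) and $m\in L^2$.

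**Lemma 1 (Duhamel).** *Let $L=H_N$, or $L=iB$ with $k$ fixed. Let $\Phi(t),r(t)\in\mathcal F$ have locally integrable norms. Suppose that for each $\xi\in C_c^\infty$ the function $\widehat\Phi(t,\xi)$ is locally absolutely continuous in $t$, with*

$$
\tfrac1i\partial_t\widehat\Phi=\widehat L\widehat\Phi-\widehat r\quad\text{for a.e. }t.
$$

*Then $\|\Phi(t)-e^{itL}\Phi(0)\|\le\int_0^t\|r\|\,ds$.*

*Proof.* The vectors $E(\xi)$, $\xi\in C_c^\infty$, span a dense subspace, so the hypothesis makes $\Phi$ and $r$ measurable. By (a), the identity

$$
\langle\psi,\Phi(t)-\Phi(0)\rangle=i\int_0^t\big(\langle L\psi,\Phi\rangle-\langle\psi,r\rangle\big)\,ds
$$

holds for $\psi=E(\xi)$. Replacing $\xi$ by $\lambda\xi$ and comparing powers of $\lambda$ gives it for $\psi=\xi^{\otimes n}$. By polarization, these vectors span all symmetrized products of test functions. That span is dense in the test vectors in the $C_c^\infty$ topology, so it is a core for $L$. The identity therefore holds on the whole domain of $L$.

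Take $\psi$ in the range of $P=\mathbf 1_{[-R,R]}(L)$. Then $P\Phi$ solves $\frac1i\partial_tP\Phi=LP\Phi-Pr$, and $LP$ is bounded. Hence

$$
P\Phi(t)-e^{itL}P\Phi(0)=-i\int_0^te^{i(t-s)L}Pr(s)\,ds .
$$

Take norms and let $R\to\infty$. ∎

At a fixed time, write $\bar k=\sum_j\lambda_je_j\otimes e_j$. The series for $u$ and $p$ give $1+p\ge1$ and

$$
w=\sum_j\tanh(\lambda_j)\,e_j\otimes e_j .
$$

In particular $w$ is symmetric. Put $\gamma=\prod_j(\cosh\lambda_j)^{-1/2}$, so that $e^{-\|k\|_2^2/4}\le\gamma\le1$.

**Lemma 2.** *The vector $G=e^{-B}\Omega$ has $\widehat G(\xi)=\gamma\,e^{\frac12\xi\cdot w\xi}$.*

*Proof.* Let $X_j=e_j\cdot\xi$ and $\tau_j=\tanh(s\lambda_j)$, and set

$$
F_s=\prod_j(\cosh s\lambda_j)^{-1/2}e^{\tau_jX_j^2/2}.
$$

The monomials $\prod_jX_j^{n_j}/\sqrt{n_j!}$ are the generating functions of orthonormal vectors, and

$$
\sum_n\binom{2n}{n}\Big(\frac{\tau}{2}\Big)^{2n}=(1-\tau^2)^{-1/2}\qquad(|\tau|<1). \tag{5}
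$$

So $F_s=\widehat\Gamma_s$ for a unit vector $\Gamma_s$, and $\Gamma_0=\Omega$. Since $-\widehat B=\frac12\sum_j\lambda_j(X_j^2-\partial_{X_j}^2)$,

$$
-\widehat BF_s=\frac12\sum_j\lambda_j\big((1-\tau_j^2)X_j^2-\tau_j\big)F_s=\partial_sF_s .
$$

The sum converges absolutely, locally uniformly in $s$. Lemma 1 with $L=iB$ and $r=0$ gives $\Gamma_s=e^{-sB}\Omega$. Take $s=1$. ∎

## 4. Proof of the theorem

We first justify the product rule used below. If $\psi\in C(I;L^2)$ and $(\frac1i\partial_t\pm\Delta)\psi\in L^1_{\rm loc}(I;L^2)$, then $e^{\pm it\Delta}\psi$ is locally absolutely continuous in $L^2$. The same holds for kernels, with one free group for each variable. These groups cancel in a pairing or composition whose contracted variable carries opposite signs, so the ordinary product rule applies to it.

This covers $\phi$, because $U\bar\phi=m\phi$, and it covers $u$ and $p$ by (R2). It covers $z$ because

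$$
e^{it\Delta}ze^{it\Delta}=(1+e^{it\Delta}pe^{-it\Delta})^{-1}\,e^{it\Delta}ue^{it\Delta}.
$$

Also $Uz=Uu-(Up)z$ lies in $L^1_{\rm loc}(I;L^2)$.

### Step 1. The Riccati equation

Since $u=(1+p)z$, the product rule gives

$$
iu_t+hu+uh^T=(ip_t+[h,p])z+(1+p)(iz_t+hz+zh^T).
$$

Insert this into (2), cancel the common term, and multiply by $(1+p)^{-1}$. We find that (2) is equivalent to $iz_t+hz+zh^T=m+z\bar mz$. The complex conjugate of this equation is

$$
\big(\tfrac1i\partial_t-\Delta_x-\Delta_y\big)w=(U+K)w+w(U+K^T)+\bar m+wmw. \tag{6}
$$

### Step 2. The residual

Fix $\xi\in C_c^\infty$, and put $\eta=\xi-\bar\alpha$ and $\zeta=w\eta$. By (4) and Lemma 2,

$$
\widehat{WG}(\xi)=\gamma e^S,\qquad S=\alpha\cdot\xi-\tfrac12\|\alpha\|^2+\tfrac12\eta\cdot w\eta .
$$

Thus $D_xS=(\alpha+\zeta)(x)$ and $D_xD_yS=w(x,y)$. Expand the pointwise product $\rho=\xi\,(\alpha+\zeta)=(\bar\alpha+\eta)(\alpha+\zeta)$ as

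$$
\rho=N\rho_0+\sqrt N\rho_1+\rho_2,\qquad \rho_0=|\phi|^2,\quad\rho_1=\phi\eta+\bar\phi\zeta,\quad\rho_2=\eta\zeta. \tag{7}
$$

Introduce the symmetric bilinear forms

$$
Q(b,c)=\iint v(x-y)\,b(x)c(y),\qquad C(b,c)=\iint v(x-y)\,w(x,y)\,b(x)c(y),
$$

and write $Q_{ij}=Q(\rho_i,\rho_j)$. All values of $Q$ and $C$ below converge absolutely for almost every $t$. Indeed, each is a sum of pairings of an $L^2$ kernel with a kernel $v(x-y)b(x)c(y)$, where $b,c\in\{\xi,\phi,\bar\phi\}$. The latter kernels are in $L^2$ by (R1) and (R2).

*The Hamiltonian.* Applying $\widehat H_N$ to $e^S$ gives

$$
e^{-S}\widehat H_Ne^S=\Delta\xi\cdot(\alpha+\zeta)+\frac1{2N}Q(\rho,\rho)+\frac1{2N}C(\xi,\xi). \tag{8}
$$

By (7) and $\xi=\sqrt N\bar\phi+\eta$,

$$
\begin{aligned}
\frac{Q(\rho,\rho)}{2N}&=\frac N2Q_{00}+\sqrt NQ_{01}+Q_{02}+\frac12Q_{11}+\frac{Q_{12}}{\sqrt N}+\frac{Q_{22}}{2N},\\
\frac{C(\xi,\xi)}{2N}&=\mu+\frac{C(\bar\phi,\eta)}{\sqrt N}+\frac{C(\eta,\eta)}{2N}.
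\end{aligned}\tag{9}
$$

*The time derivative.* By (1), $\|\alpha\|$ is constant and $(\frac1i\partial_t+\Delta)\eta=\Delta\xi+U\bar\alpha$. The product rule gives

$$
\tfrac1i\partial_tS=\alpha\cdot(\Delta\xi+U\xi)+\zeta\cdot(\Delta\xi+U\bar\alpha)+\tfrac12\eta\cdot\big[(\tfrac1i\partial_t-\Delta_x-\Delta_y)w\big]\eta .
$$

By (6), the last term equals

$$
\eta\cdot U\zeta+\big(\eta\cdot K\zeta+\tfrac12\eta\cdot\bar m\eta+\tfrac12\zeta\cdot m\zeta\big)=Q_{02}+\tfrac12Q_{11}.
$$

Since $\alpha\xi+\bar\alpha\zeta=N\rho_0+\sqrt N\rho_1$, we obtain

$$
\tfrac1i\partial_tS=\Delta\xi\cdot(\alpha+\zeta)+NQ_{00}+\sqrt NQ_{01}+Q_{02}+\tfrac12Q_{11}. \tag{10}
$$

*The difference.* Subtract (10) from (8), using (9) and $\chi_0=\frac12Q_{00}$:

$$
\boxed{\;e^{-S}\big(\widehat H_N-\tfrac1i\partial_t\big)e^S=\mu-N\chi_0+\frac{Q_{12}+C(\bar\phi,\eta)}{\sqrt N}+\frac{Q_{22}+C(\eta,\eta)}{2N}.\;} \tag{11}
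$$

The last two terms are the errors in the theorem. To see this, note that at the point $\eta$,

$$
D_x\widehat G=\zeta(x)\widehat G,\qquad D_xD_y\widehat G=\big(\zeta(x)\zeta(y)+w(x,y)\big)\widehat G .
$$

Rule (b) therefore gives

$$
\begin{aligned}
\widehat{[A,V]G}(\eta)&=\big(Q_{12}+C(\bar\phi,\eta)\big)\widehat G(\eta),\\
\widehat{VG}(\eta)&=\tfrac12\big(Q_{22}+C(\eta,\eta)\big)\widehat G(\eta).
\end{aligned}\tag{12}
$$

### Step 3. Duhamel's formula and normalization

To absorb the scalar $\mu-N\chi_0$ in (11), set

$$
\Phi=\kappa\Theta,\qquad\kappa(t)=\frac{\gamma(0)}{\gamma(t)}\exp\Big(-\int_0^t\operatorname{Im}\mu\,ds\Big).
$$

Then $\widehat\Phi=\gamma(0)\exp\big(S+i\int_0^t(\mu-N\chi_0)\,ds\big)$, which is locally absolutely continuous in $t$. By (11), (12) and (4),

$$
\tfrac1i\partial_t\widehat\Phi=\widehat H_N\widehat\Phi-\widehat r,\qquad r=\kappa\,e^{-i\int_0^t(N\chi_0+\chi_1)\,ds}\;W\Big(\frac{[A,V]G}{\sqrt N}+\frac{VG}{N}\Big).
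$$

The vectors $[A,V]G$ and $VG$ have norms $f$ and $g$, since $e^B$ is unitary. They are orthogonal, since the first has only odd components and the second only even ones. The function $\kappa$ is positive and locally bounded. So Lemma 1 gives

$$
\|\kappa(t)\Theta(t)-e^{itH_N}\Theta(0)\|\le\int_0^t\kappa\,\Big(\frac{f^2}N+\frac{g^2}{N^2}\Big)^{1/2}ds. \tag{13}
$$

Both $\Theta(t)$ and $e^{itH_N}\Theta(0)$ are unit vectors, so the left side is at least $|\kappa(t)-1|$. But $\kappa$, $f$ and $g$ do not depend on $N$. Letting $N\to\infty$ shows that $\kappa\equiv1$. With $\kappa\equiv1$, inequality (13) is (3), for every $N$. ∎

## 5. Supplement: the hypotheses hold for $v\in L^2+L^\infty$

This section is not needed for the theorem. Sections 6–9 of [1] verify the hypotheses locally in time for small cut-off Coulomb potentials, and [2] does so globally without smallness. The Riccati equation and the identity $\kappa\equiv1$ give a short verification in a larger class.

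**Proposition.** *Let $v\in L^2+L^\infty$ be real and even, and let $\phi\in C(I;H^2)\cap C^1(I;L^2)$ solve (1). Then (2) has a solution on all of $I$ with $k(0)=0$, for which (R1) and (R2) hold and $f,g$ are locally bounded. Hence the error in (3) is $O(N^{-1/2})$, locally uniformly in time.*

We use a standard result on semilinear equations [16, §6.1]. Let $L$ be self-adjoint, and let $F(t,w)$ be $C^1$ and Lipschitz in $w$ on bounded sets. Then the problem $w_t=iLw+F(t,w)$, $w(0)=0$, has a maximal solution. This solution is $C^1$, is continuous in the graph norm of $L$, and continues as long as $\|w\|$ stays bounded.

*Proof.* Sobolev's inequality gives

$$
\sup_y\|v(\cdot-y)\psi\|_2\le c_v\|\psi\|_{H^2}. \tag{14}
$$

Together with Kato's self-adjointness theorem for $L^2+L^\infty$ pair potentials [15, Theorem X.16], this gives (R1). It also gives $m,K\in C^1(I;L^2)$ and $U\in C^1(I;L^\infty)$, because each time derivative has one factor in $H^2$ and the other in $L^2$.

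*Local existence.* Apply the quoted result to (6), on the space of symmetric $L^2$ kernels. We get a solution $w$ with $w(0)=0$ that is continuous in $H^2(\mathbb R^6)$. Let $J\subset I$ be the largest initial interval on which it exists and $\|w\|_{\rm op}<1$. On $J$ define

$$
\bar k=\sum_{j\ge0}\frac{(w\bar w)^jw}{2j+1}.
$$

This inverts the relation $w=\sum_j\tanh(\lambda_j)e_j\otimes e_j$. The kernels $k,u,p$ are power series in $w,\bar w$ that converge for $\|w\|_{\rm op}<1$. The product rule then gives (R2), and Step 1 gives (2).

*The errors.* In components, the identity $D_x\widehat G=(w\xi)(x)\widehat G$ reads

$$
G_n(x_1,\dots,x_n)=\frac1{\sqrt{n(n-1)}}\sum_{j=2}^nw(x_1,x_j)\,G_{n-2}\big((x_l)_{l\ne1,j}\big).
$$

Applying (14) in $x_1$ and using symmetry, we get

$$
\|(VG)_n\|\lesssim n^2\|w\|_{H^2}\|G_{n-2}\| .
$$

By (14) again, $[A,V]$ has norm $O(n^{3/2}\|\phi\|_{H^2})$ on the $n$-particle sector. Finally, (5) gives

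$$
\sum_n\sigma^n\|G_n\|^2=\gamma^2\prod_j(1-\sigma^2\tanh^2\lambda_j)^{-1/2}\qquad\text{if }0<\sigma<\|w\|_{\rm op}^{-1}.
$$

So $\|G_n\|$ decays exponentially in $n$, uniformly on compact subsets of $J$. Hence $f$ and $g$ are locally bounded on $J$.

*Continuation.* Step 3 now applies on $J$. The identity $\kappa\equiv1$ says that

$$
Y(t):=-\sum_j\log(1-\tanh^2\lambda_j)=-4\log\gamma(t)=4\int_0^t\operatorname{Im}\mu\,ds .
$$

Since $\|w\|_2^2\le Y$, we have $Y'\le2\|m\|_2\sqrt Y$, and so $\sqrt{Y(t)}\le\int_0^t\|m\|_2\,ds$. This bounds $\|w\|_2$. It also keeps $\|w\|_{\rm op}^2\le1-e^{-Y}$ away from $1$. Therefore $J=I$. ∎

## References

1. M. Grillakis, M. Machedon, D. Margetis, *Second-order corrections to mean field evolution of weakly interacting bosons. I*, Comm. Math. Phys. 294 (2010), 273–301. Numbering follows the arXiv version.
2. M. Grillakis, M. Machedon, D. Margetis, *Second-order corrections to mean field evolution of weakly interacting bosons. II*, Adv. Math. 228 (2011); arXiv:1003.4713.
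3. M. Grillakis, M. Machedon, *Pair excitations and the mean field approximation of interacting bosons, I*, Comm. Math. Phys. 324 (2013); arXiv:1208.3763.
4. M. Grillakis, M. Machedon, *Beyond mean field: on the role of pair excitations in the evolution of condensates*, J. Fixed Point Theory Appl. 14 (2013); arXiv:1509.07371.
5. K. Hepp, *The classical limit for quantum mechanical correlation functions*, Comm. Math. Phys. 35 (1974), 265–277.
6. J. Ginibre, G. Velo, *The classical field limit of scattering theory for non-relativistic many-boson systems. I, II*, Comm. Math. Phys. 66 (1979), 37–76, and 68 (1979), 45–68.
7. I. Rodnianski, B. Schlein, *Quantum fluctuations and rate of convergence towards mean field dynamics*, Comm. Math. Phys. 291 (2009), 31–61.
8. Z. Ammari, F. Nier, *Mean field limit for bosons and infinite dimensional phase-space analysis*, Ann. Henri Poincaré 9 (2008); arXiv:0711.4128.
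9. M. Lewin, P. T. Nam, B. Schlein, *Fluctuations around Hartree states in the mean-field regime*, Amer. J. Math. 137 (2015); arXiv:1307.0665.
10. P. T. Nam, M. Napiórkowski, *Bogoliubov correction to the mean-field dynamics of interacting bosons*, Adv. Theor. Math. Phys. 21 (2017); arXiv:1509.04631.
11. F. A. Berezin, *The Method of Second Quantization*, Academic Press, 1966.
12. T. T. Wu, *Some nonequilibrium properties of a Bose system of hard spheres at extremely low temperatures*, J. Math. Phys. 2 (1961), 105–123.
13. V. P. Maslov, O. Yu. Shvedov, *Complex germ method in the Fock space. I*, Teoret. Mat. Fiz. 104 (1995), 310–329; and *On the problem of chaos conservation in quantum physics*, arXiv:quant-ph/9512011.
14. J. M. Ball, *Strongly continuous semigroups, weak solutions, and the variation of constants formula*, Proc. Amer. Math. Soc. 63 (1977), 370–373.
15. M. Reed, B. Simon, *Methods of Modern Mathematical Physics II*, Academic Press, 1975.
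16. A. Pazy, *Semigroups of Linear Operators and Applications to Partial Differential Equations*, Springer, 1983.
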